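\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DF}{DF}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
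\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A criterion for extremal K\"ahler metrics\\ on projectivised vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a projectivised vector bundle $\PP(E)$ over an extremal K\"ahler manifold $M$ to carry extremal metrics in adiabatic classes. The bundle may be unstable and decomposable. We assume that a maximal torus of automorphisms of $M$ lifts to $E$, and that the graded sheaf of $E$ is locally free. The condition is that $E$ splits into semistable summands which satisfy finitely many numerical inequalities. The splitting is necessary for every bundle over every compact K\"ahler manifold. Local freeness cannot be dropped from the criterion: we construct a simple rank two bundle which is adiabatically slope stable with respect to all saturated subsheaves, but whose projectivisation is K-unstable in adiabatic classes.
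\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This section recalls what is known and states the results. Throughout, $(M,\omega_M)$ is a compact connected K\"ahler manifold of dimension $n$, and slopes are taken with respect to $\Omega=[\omega_M]/2\pi$. For a holomorphic vector bundle $E\to M$ of rank $r\ge2$, let $\pi:X=\PP(E)\to M$ be the bundle of lines, of dimension $m=n+r-1$. The \emph{adiabatic classes} are
\[
\kappa_k=2\pi c_1(\OO_{\PP(E)}(1))+k\,\pi^*[\omega_M],\qquad k\in\mathbb R,\ k\gg0 .
\]

\subsection{Previous work}

Suppose first that $\omega_M$ has constant scalar curvature (is cscK) and that $M$ has discrete automorphism group. Hong \cite{Ho} found cscK metrics in $\kappa_k$ when $E$ is stable. Br\"onnle \cite{Br} found extremal metrics when $E$ is a direct sum of stable bundles of pairwise different slopes. Lu and Seyyedali \cite{LuS} treated stable bundles over extremal bases, under a further stability condition for the action of the automorphisms of $M$. The theorem of Dervan and Sektnan on fibrations \cite{DS} covers direct sums of stable bundles over an extremal base whose automorphisms all lift.

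In the opposite direction, Ross and Thomas \cite{RT} showed that an unstable bundle gives no cscK metrics in adiabatic classes. Over a curve, extremal metrics exist in these classes exactly when $E$ is a direct sum of stable bundles; see Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman \cite{ACGT}, and also \cite{AK}.

The work closest to ours is that of Ortu and Sektnan \cite{OS}. They take a \emph{simple semistable} bundle with locally free graded sheaf, over a cscK base with discrete reduced automorphism group. They prove that $\PP(E)$ has cscK metrics in adiabatic classes if and only if it is \emph{adiabatically slope stable}. This means that the test configurations defined by subsheaves of $E$ have positive Donaldson--Futaki invariant for large $k$. They expect the result to remain true without local freeness.

\subsection{Introduction to the main problem}

We ask which bundles $E$ give extremal metrics in $\kappa_k$. Let $\Aut_{red}(M)$ be the reduced automorphism group. Fix a maximal compact torus $\TT$ in the group of automorphisms of $E$ covering elements of $\Aut_{red}(M)$, and let $T_M\subset\Aut_{red}(M)$ be its image. The identity component of the kernel of $\TT\to T_M$ has a weight decomposition
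\[
E=E_1\oplus\dots\oplus E_s .
\]
By maximality, $\TT$ contains the unit scalars of each $E_i$, and no $E_i$ splits $\TT$-invariantly. If $\Aut_{red}(M)$ is trivial, the $E_i$ are just the indecomposable summands of $E$. ``Invariant'' will always refer to $\TT$.

For an invariant subbundle $F\subset E_i$, let $\fF_k(F)$ be the Futaki invariant, relative to $\TT$, of the circle action on $\PP(F\oplus E/F)$ which scales $F$ (Definition~\ref{def:F}). It is a rational function of $k$, determined by equivariant Chern classes. Consider the following condition.
\begin{itemize}
\item[(S)] Every $E_i$ is semistable, and every invariant subbundle $0\ne F\subsetneq E_i$ with $\mu(F)=\mu(E_i)$ satisfies $\fF_k(F)>0$ for $k\gg0$.
\end{itemize}
We say that $E$ has \emph{locally free graded sheaf} if it has a filtration by subbundles whose quotients are stable with non-increasing slopes. This is automatic over a curve, and for direct sums of stable bundles.

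\begin{theorem}\label{thm:main}
Suppose that $[\omega_M]$ contains an extremal metric, that $T_M$ is a maximal torus of $\Aut_{red}(M)$, and that $E$ has locally free graded sheaf.
\begin{enumerate}
\item If \textup{(S)} holds, then $\kappa_k$ contains an extremal metric for all large $k$. It is not cscK if the slopes $\mu(E_i)$ are not all equal.
\item If \textup{(S)} fails, then for all large $k$ the class $\kappa_k$ contains no extremal metric.
\end{enumerate}
\end{theorem}

The hypothesis on $T_M$ holds for a suitable $\TT$ whenever one maximal torus of $\Aut_{red}(M)$ lifts to $E$. Theorem~\ref{thm:main} contains the main theorems of \cite{Br} and \cite{OS}, and the case of projectivised bundles in \cite{DS}. One half of (S) is necessary in complete generality.

\begin{theorem}\label{thm:nec}
Let $M$ and $E$ be arbitrary. If $\kappa_k$ contains an extremal metric for arbitrarily large values of $k$, then every $E_i$ is semistable. In particular, the Harder--Narasimhan filtration of $E$ splits.
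\end{theorem}

\begin{corollary}\label{cor:conv}
Suppose that $[\omega_M]$ contains an extremal metric and that $T_M$ is maximal. If $E$ is a direct sum of stable bundles, of any slopes, then $\kappa_k$ contains an extremal metric for all large $k$. The converse holds for every $E$ with no strictly semistable direct summand.
\end{corollary}

For strictly semistable summands, the answer depends on the rest of the bundle.

\begin{corollary}\label{cor:ex}
Let $\omega_M$ be cscK, with $\Aut_{red}(M)$ trivial and $n\ge2$. Let $0\to A\to E'\to B\to0$ be a non-split extension of stable bundles of equal slope, with $\delta=c_1(B)/\rk B-c_1(A)/\rk A\neq0$ in $H^2(M,\mathbb R)$. Let $\Lambda$ be a line bundle whose first Chern class is a positive multiple of $\delta$. Then $\PP(E'\oplus\Lambda^j)$ has extremal metrics in adiabatic classes if $j\gg0$, and has none if $j\ll0$.
\end{corollary}

It is natural to hope that local freeness can be removed from Theorem~\ref{thm:main} by testing saturated subsheaves in place of subbundles. For simple bundles this is the expectation of \cite{OS}. It is false.

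\begin{theorem}\label{thm:counter}
Let $M=C\times C$, where $C$ is a curve of genus two, and let $\Omega=c_1(L)$ with $L$ of bidegree $(1,1)$. There is a simple semistable bundle $E\to M$ of rank two such that, for all large rational $k$:
\begin{enumerate}
\item every ample test configuration for $(X,\OO(1)+kL)$ defined by a saturated rank one subsheaf of $E$ has positive Donaldson--Futaki invariant;
\item $(X,\OO(1)+kL)$ is K-unstable.
\end{enumerate}
For all large real $k$, the class $\kappa_k$ contains no extremal metric.
\end{theorem}

The existence proof uses the adiabatic method of \cite{Ho,F,Br}. As in \cite{OS}, we solve the equation up to a finite-dimensional error on deformations of the graded bundle. In place of their moment map flow, we then minimise the Mabuchi functional over the resulting family, in the spirit of the Kempf--Ness theorem for quivers \cite{K}. Theorem~\ref{thm:nec} uses the degenerations of \cite{RT}. Theorem~\ref{thm:counter} is motivated by Odaka's theorem \cite{O} that singularities worse than semi-log-canonical are destabilising; here they occur in the central fibre of such a degeneration.

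We do not give a replacement for (S) when the graded sheaf is singular, nor a criterion when no maximal torus of $\Aut_{red}(M)$ lifts to $E$.

\section{Preliminaries and background material}

\subsection{Background on extremal K\"ahler metrics}

We write $S(\omega)=\Lambda_\omega\Ric(\omega)$ and $\cD\phi=\db\nabla^{1,0}\phi$, and let $dV_\omega$ be the probability measure proportional to $\omega^m$.

The quotient $T$ of $\TT$ by the scalars is a maximal torus of $\Aut_{red}(X)$. Indeed, any torus in $\Aut_{red}(X)$ preserves the fibration and, after a finite cover, lifts to $\OO(1)$ and so to $E^*=\pi_*\OO(1)$. For an invariant K\"ahler metric $\omega$, let $\mathcal H(\omega)$ be the space of Hamiltonians of $T$, constants included. Let $e(\omega)$ be the $L^2$-projection of $S(\omega)$ to $\mathcal H(\omega)$. Its Hamiltonian vector field depends only on $[\omega]$ \cite{FM}. If $S(\omega)=e(\omega)$, then $\omega$ is extremal.

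The relative Mabuchi functional $\cM$ on invariant metrics in a class has first and second variations (see \cite[Chapter 4]{Sz})
\begin{align}
\frac{d}{dt}\Big|_{0}\cM(\omega+t\,\ddb\phi)&=-\int\phi\,(S-e)\,dV_\omega,\label{eq:first}\\
\frac{d^2}{dt^2}\Big|_{0}\cM(\omega+t\,\ddb\phi)&=\int\big(|\cD\phi|^2+(S-e)|\partial\phi|^2\big)\,dV_\omega .\label{eq:second}
\end{align}
By Calabi's theorem \cite{C}, an extremal metric becomes invariant under a given maximal torus after pull-back by an automorphism. We shall use the following result, where $J$ is Aubin's functional.

\begin{theorem}[{\cite{He}, \cite[Theorem 1]{AJL}}]\label{thm:coercive}
If a K\"ahler class on $X$ contains an extremal metric, there are $\lambda,C>0$ such that $\cM(\omega)\ge\lambda\inf_{\sigma\in T^{\mathbb C}}J(\sigma^*\omega)-C$ for all invariant $\omega$ in the class. In particular $\cM$ is bounded below.
\end{theorem}

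\subsection{Preparatory material}

We take $\omega_M$ to be $T_M$-invariant and fix an invariant Hermitian metric $h$ on $E$. For an endomorphism $a$, put $N_a([z])=\langle az,z\rangle/|z|^2$, and let $a^\circ$ be the trace-free part of $a$. An invariant unitary connection $A$ determines a horizontal distribution, an almost complex structure, and a curvature form $\omega_A\in2\pi c_1(\OO(1))$ on $\PP(E)$. In the vertical--horizontal splitting, $\omega_A=\omega_{FS}\oplus(-N_{iF_A})$; see \cite[Section 2.2]{Br}. For the Chern connection of a metric $h'$ we write $\omega_{h'}$.

Let $dV_0$ be the probability measure proportional to $\omega_A^{r-1}\wedge\omega_M^n$. It does not depend on $A$. There is an orthogonal splitting
\begin{equation}\label{eq:split}
C^\infty(\PP(E))=C^\infty(M)\oplus\{N_a: a=a^*,\ \tr a=0\}\oplus R .
\end{equation}
For trace-free $a$, the integral $\int N_aN_b\,dV_0$ is a fixed positive multiple of $\int_M\tr(ab)\,\omega_M^n$. The fibrewise Laplacian $\Delta_\cV=\Lambda_{\omega_{FS}}\ddb$ equals $-r$ on the middle summand, and $L_\cV=\Delta_\cV(\Delta_\cV+r)$ is invertible on $R$.

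Let $\fz$ be the real span of the $\Id_{E_i}$. Let $\fh(\omega_M)$ be the space of Hamiltonians of $T_M$ on $M$, constants included. From now on $\eps=1/k$.

\begin{lemma}\label{lem:exp}
For invariant $\psi\in C^\infty(M)$ and $u\in R$, with $\omega_\psi=\omega_M+\ddb\psi>0$, put
\begin{equation}\label{eq:ansatz}
\omega=\omega_A+\eps^{-1}\omega_\psi+\eps\,\ddb u,\qquad K_A=\Lambda_{\omega_\psi}iF_A .
\end{equation}
Then $S(\omega)$, $dV_\omega$ and a basis of $\mathcal H(\omega)$ depend smoothly on $(\eps,A,\psi,u)$, up to and including $\eps=0$. At $\eps=0$ the space $\mathcal H(\omega)$ becomes $\fh(\omega_\psi)+N_\fz$, and
\begin{equation}\label{eq:scal}
S(\omega)=r(r-1)+\eps\big(S(\omega_\psi)-2rN_{K_A^\circ}-L_\cV u\big)+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $K_{X/M}^{-1}=\OO(r)\otimes\det E$, we have
\begin{equation}\label{eq:ric}
\Ric(\omega)=r\omega_A+i\tr F_A+\Ric(\omega_\psi)-\ddb\log\frac{\eps^n\omega^m}{\binom mn\omega_A^{r-1}\wedge\omega_\psi^n}.
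\end{equation}
The forms $\eps^n\omega^m$ and $\eps^n\omega^{m-1}$ are polynomial in $\eps$, and the quotient in \eqref{eq:ric} is $1+\eps(\Delta_\cV u-N_{K_A})+O(\eps^2)$. So $S=m\Ric(\omega)\wedge\omega^{m-1}/\omega^m$ is smooth at $\eps=0$. Up to $O(\eps^2)$, the trace of a form is its trace on the fibre plus $\eps$ times its horizontal $\omega_\psi$-trace. For $\Ric(\omega)$ these two terms are
\[
r(r-1)-\eps L_\cV u-\eps rN_{K_A^\circ}\qquad\text{and}\qquad \eps\big(S(\omega_\psi)-rN_{K_A^\circ}\big).
\]
This gives \eqref{eq:scal}.

An element $\eta\in\operatorname{Lie}\TT$ has Hamiltonian $H_\eta=\eps^{-1}f_\eta+N_{\theta_\eta}+O(\eps)$. Here $f_\eta$ is its mean zero Hamiltonian on $M$, and $\theta_\eta$ is given by its vertical part with respect to $A$. As a basis take the Hamiltonians $N_{\Id_{E_i}}+O(\eps)$, together with the $\eps H_\eta$ for $\eta$ in a lift of a basis of $\operatorname{Lie}T_M$.
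\end{proof}

\begin{remark}\label{rem:nonint}
If $A$ is not integrable, we read $\ddb$ as $\frac12dd^c$ and take \eqref{eq:ric} as a definition. The lemma and its proof are unchanged. This serves only to let our constructions depend smoothly on a parameter in a vector space.
\end{remark}

\subsection{The invariant of a subbundle}

Let a torus containing $\TT$ act holomorphically on a bundle $E'$, covering $T_M$, and let $\omega\in\kappa_k$ be a metric on $\PP(E')$ invariant under it. In the Cartan model, the numbers
\begin{equation}\label{eq:char}
\int H_\eta H_{\eta'}\,\omega^m,\qquad\int H_\eta\,S(\omega)\,\omega^m
\end{equation}
are, up to constant factors, components of $\int(\omega+H)^{m+2}$ and $\int(\Ric(\omega)-\Delta H)(\omega+H)^m$. They therefore depend only on the equivariant extension of $\kappa_k$ and on the equivariant class $c_1(\PP(E'))=rc_1(\OO(1))+c_1(E')+c_1(M)$. So they are polynomials in $k$ which \emph{depend only on the underlying smooth equivariant bundle}.

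\begin{definition}\label{def:F}
Let $F\subset E_i$ be an invariant subbundle, and let $\pi_F$ be the projection of $F\oplus E/F$ onto $F$. Choose an invariant Hermitian metric $h'$ making this sum orthogonal, and put $\omega=\omega_{h'}+k\omega_M$. Then
\[
\fF_k(F)=\int_{\PP(F\oplus E/F)}N_{\pi_F}\,\big(S(\omega)-e(\omega)\big)\,dV_\omega ,
\]
where $e(\omega)$ is still the projection to the Hamiltonians of $\TT$ alone.
\end{definition}

By \eqref{eq:char}, $\fF_k(F)$ is a rational function of $k$ and does not depend on $h'$. Clearly $\fF_k(0)=\fF_k(E_i)=0$. The next formula makes (S) explicit to first non-trivial order. For $s=1$, compare \cite{KR,OS}.

\begin{proposition}\label{prop:formula}
Suppose that $T_M$ is trivial, $n\ge2$, and $\mu(F)=\mu(E_i)$. Put $\delta_j=\ch_j(E_i)/\rk E_i-\ch_j(F)/\rk F$. Then, for some $C>0$,
\[
\fF_k(F)=Ck^{-2}\Big(c_1(M)\,\delta_1-\frac{2(r-1)}{r+2}\,c_1(E)\,\delta_1-\frac{6r}{r+2}\,\delta_2\Big)\cdot\Omega^{n-2}+O(k^{-3}).
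\]
\end{proposition}

\begin{proof}
We may replace $\pi_F$ by $\xi=\pi_F-(\rk F/\rk E_i)\Id_{E_i}$. Put $\zeta=c_1(\OO(1))+c_1(E)/r$ and $\alpha=k\Omega-c_1(E)/r$. Then $\kappa_k=2\pi(\zeta+\alpha)$ and $c_1(X)=r\zeta+c_1(M)$. Let $y_a$ be the Chern roots of $E^*$ minus their mean. Then $\pi_*\zeta^{r-1+j}$ equals $1,\ 0,\ \frac12\sum y_a^2,\ \frac13\sum y_a^3$ for $j=0,1,2,3$. Equivariantly, $y_a$ is replaced by $y_a+\xi_a$, where the $\xi_a$ are the eigenvalues of $\xi$.

Put $b_j=\sum\xi_ay_a^j$ and take the terms linear in $\xi$. Up to a common positive factor and errors $O(k^{n-3})$,
\begin{align*}
\int N_\xi\,\omega^m&=\frac{b_1\alpha^{n-1}}{(r+1)!(n-1)!}+\frac{b_2\alpha^{n-2}}{(r+2)!(n-2)!},\\
\int N_\xi S\,\omega^m&=\frac{r\,b_1\alpha^{n-1}}{r!(n-1)!}+\frac{(r\,b_2+c_1(M)b_1)\alpha^{n-2}}{(r+1)!(n-2)!}.
\end{align*}
By Lemma~\ref{lem:exp}, $e=r(r-1)+\eps N_\chi$ with $\chi\in\fz$ bounded. The same push-forward formulas give $\int N_\xi N_\chi\,\omega^m=O(k^{n-2})$, because $\tr(\xi\chi)=0$ and $b_1\Omega^{n-1}=0$. Hence $\int N_\xi(S-e)\omega^m$ is a positive multiple of
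\[
\frac{2r}{n-1}\,b_1\alpha^{n-1}+\Big(\frac{3r}{r+2}\,b_2+c_1(M)\,b_1\Big)\alpha^{n-2}+O(k^{n-3}).
\]
Substitute $b_1=\delta_1\rk F$ and $b_2=2(\delta_1c_1(E)/r-\delta_2)\rk F$, and divide by the volume.
\end{proof}

\subsection{Invariant filtrations}

\begin{lemma}\label{lem:JH}
Suppose that $E$ has locally free graded sheaf and that $E_i$ is semistable. Then $E_i$ has a filtration by invariant subbundles with stable quotients of slope $\mu(E_i)$. As $F$ ranges over the invariant subbundles of $E_i$ of that slope, only finitely many functions $\fF_k(F)$ occur.
\end{lemma}

\begin{proof}
Put $\mu=\mu(E_i)$. Call a bundle \emph{good} if it is an iterated extension of stable bundles of slope $\mu$. We claim that a saturated subsheaf $F$ of slope $\mu$ in a good bundle $G$ is a good subbundle with good quotient. Let $Q\subset G$ be the first stable subbundle, and argue by induction on the rank. Comparing slopes, $F\cap Q$ is $Q$ or $0$. In the first case, apply the inductive hypothesis to $F/Q\subset G/Q$. In the second, $F$ injects into $G/Q$ and agrees with its saturation there outside codimension two. Being reflexive, $F$ equals that saturation, and the inductive hypothesis applies again.

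Now $E_i$ is a direct summand of a Harder--Narasimhan quotient of $E$, so it is good. Its stable subbundles of slope $\mu$ form finitely many projective spaces $\PP(\Hom(Q,E_i))$. The connected abelian group $\TT$ has a fixed point in each of them. Dividing by an invariant stable subbundle and repeating gives the filtration.

By the claim, equivariant good bundles form an abelian category of finite length. By the Jordan--H\"older theorem, the factors of $F$ are among those of $E_i$. So there are finitely many possibilities for the smooth equivariant bundles $F$ and $E/F$.
\end{proof}

\section{The formal solutions}\label{sec:formal}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main} and condition (S). We take $\omega_M$ extremal and $T_M$-invariant, and write $\fh=\fh(\omega_M)$.

\subsection{The family of holomorphic structures}

Let $E^0=\bigoplus_\alpha Q_\alpha$ be the sum of the quotients of the filtrations in Lemma~\ref{lem:JH}, listed in order. Give each $Q_\alpha$ a Hermitian--Einstein metric \cite{UY}. It is invariant, being unique up to scale. Let $h$ be the direct sum metric and $A_0$ its Chern connection. Then $K_0=\Lambda_{\omega_M}iF_{A_0}$ lies in $\fz$.

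Invariant smooth splittings identify $E$ with $E^0$, so that $\db_E=\db_0+\gamma$ with $\gamma$ invariant and strictly upper triangular. We may assume $\db_0^*\gamma=0$. Indeed, a gauge transformation $1+a$, with $a$ on the $j$th superdiagonal, changes the $j$th superdiagonal of $\gamma$ by $-\db_0a$ and leaves the earlier ones alone. So Hodge theory applies inductively.

Invariant endomorphisms preserve each $E_i$. Hence the invariant holomorphic endomorphisms of $E^0$ are parallel. The invertible ones form a product $G$ of general linear groups. Let $K\subset G$ be the unitary subgroup and $\fp\subset\operatorname{Lie}G$ the Hermitian elements. Write $\fp=\fz\oplus\fp_0$, where $\fp_0$ consists of the elements which are trace-free on each $E_i$.

The orbit of $\gamma$ under $g\cdot\gamma=g\gamma g^{-1}$ spans a finite-dimensional space $U$ of $\db_0$-coclosed forms, which we give the $L^2$ norm. (For such linear models near a polystable bundle, see \cite{BS}.) Let $Z\subset U$ be the closure of the orbit. It contains $0$, and $\db_0+v$ is integrable for $v\in Z$. Define $\Phi(v)\in\fp_0$ by
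\[
\langle\Phi(v),\xi\rangle=\langle[\xi,v],v\rangle\qquad(\xi\in\fp).
\]

\begin{lemma}\label{lem:moment}
The connection $A_v=A_0+v-v^*$ satisfies $\Lambda_{\omega_M}iF_{A_v}=K_0+q(v)$, where $q(v)$ is quadratic in $v$, trace-free on each $E_i$, and has $L^2$-projection $\Phi(v)$ to $\fp$. There is $c>0$ with $|\Phi(v)|\ge c|v|^2$ on $Z$.
\end{lemma}

\begin{proof}
The term linear in $v$ vanishes by the K\"ahler identities, since $\db_0^*v=0$. If $v=\sum v_j\,d\bar z_j$ in a unitary coframe, then $q(v)=\sum[v_j,v_j^*]$. This gives the first assertion.

Every element of $G$ is a unitary element times an upper triangular one. So it suffices to prove the inequality for strictly upper triangular $v$. For such $v$ and $\xi=-\sum\alpha\,\Id_{Q_\alpha}$, we have $\langle[\xi,v],v\rangle\ge|v|^2$.
\end{proof}

\subsection{The first order approximate solution}

The obstruction space is $\cW=\fh+N_\fp$. Our unknown is a triple $x=(a,\psi,u)$ of invariant objects: a trace-free Hermitian endomorphism $a\perp\fp$, a function $\psi\perp\fh$ on $M$, and a function $u\in R$. Let $A$ be the unitary connection with $(0,1)$-part $e^{a/2}(\db_0+v)e^{-a/2}$, and let $\omega$ be given by \eqref{eq:ansatz}. Define
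\[
\cF(\omega)=\cF(\eps,v,x)=\eps^{-1}\big(S(\omega)-e(\omega)\big)\frac{dV_\omega}{dV_0}.
\]
By Lemma~\ref{lem:exp} and Remark~\ref{rem:nonint}, this is smooth near $(0,0,0)$. Moreover
\begin{equation}\label{eq:F0}
\cF(0,v,x)=\frac{\omega_\psi^n}{\omega_M^n}\,(1-\Pi_\psi)\big(S(\omega_\psi)-2rN_{K_A^\circ}-L_\cV u\big),
\end{equation}
where $\Pi_\psi$ is the orthogonal projection to $\fh(\omega_\psi)+N_\fz$. Since $\omega_M$ is extremal, Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:Fv}
\cF(\eps,v,0)=-2rN_{q(v)}+O(\eps).
\end{equation}

Let $L$ be the derivative of $\cF$ in $x$ at the origin. Because $K_0$ commutes with $a$, the variation of $K_A$ in the direction $a$ is $\frac12\nabla^*\nabla a$. Thus
\[
L(a,\psi,u)=-\cD_M^*\cD_M\psi-rN_{\nabla^*\nabla a}-L_\cV u+N_{\beta(\psi)},
\]
where the trace-free endomorphism $\beta(\psi)$ is linear in $\psi$. On invariant real functions on $M$, the kernel of $\cD_M^*\cD_M$ is $\fh$, by maximality of $T_M$. On invariant Hermitian endomorphisms, the kernel of $\nabla^*\nabla$ is $\fp$.

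The operator $L$ is triangular with respect to \eqref{eq:split}. It follows that $(x,w)\mapsto Lx-w$, with $w\in\cW$, is a bijection onto the smooth invariant functions. Its inverse $P$ is bounded between $C^l$ spaces with a fixed loss of derivatives. The $\psi$-component of $Pf$ depends only on the fibrewise average of $f$ modulo $\fh$.

\subsection{The higher order approximate solutions}

\begin{proposition}\label{prop:formal}
For each $d$ there are $x=(a,\psi,u)$ and $w\in\cW$, depending smoothly on $(\eps,v)$ near $0\in\mathbb R\times U$, such that $\psi/\eps$ is also smooth and the following holds. For $\eps>0$ and $|v|\le2\eps^{1/3}$, in every $C^l$ norm,
\[
x=O(\eps^{2/3}),\qquad \cF(\eps,v,x)=w+O(\eps^d),\qquad w=-2rN_{\Phi(v)}+O(\eps).
\]
\end{proposition}

\begin{proof}
Write $y=(x,w)$ and $\mathcal G(y)=\cF(\eps,v,x)-w$. Define $y_0=0$ and $y_{j+1}=y_j-P\mathcal G(y_j)$. Each $y_j$ is smooth in $(\eps,v)$. The derivative of $\mathcal G$ in $y$ differs from $P^{-1}$ by $O(\eps+|v|+|y|)$, again with a fixed loss of derivatives. So \eqref{eq:Fv} and induction give, in every $C^l$ norm,
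\[
y_j=O(\eps+|v|^2),\qquad\mathcal G(y_j)=O\big((\eps+|v|^2)(\eps+|v|)^j\big).
\]
If $\eps=0$ and $\psi=0$, then \eqref{eq:F0} has fibrewise average zero. By induction, the $\psi$-component of $y_j$ vanishes at $\eps=0$. So it is divisible by $\eps$.

For $\psi=0$ we have $Lx\perp\cW$. Hence \eqref{eq:Fv} and Lemma~\ref{lem:moment} give $w_1=-2rN_{\Phi(v)}+O(\eps)$. Finally $y_j-y_1=O(\eps)$ when $|v|\le2\eps^{1/3}$. Take $y=y_{3d}$.
\end{proof}

We denote the resulting form by $\omega_{\eps,v}$. It is K\"ahler for $v\in Z$ and small $\eps$, and it satisfies
\begin{equation}\label{eq:small}
S(\omega_{\eps,v})-e(\omega_{\eps,v})=O(\eps^{5/3}).
\end{equation}

\section{Analytic aspects}

Throughout this section $\eps$ is small, $v\in Z$, and $|v|\le2\eps^{1/3}$. Orthogonality refers to the fixed measure $dV_0$, which equals $(1+O(\eps))\,dV_{\omega_{\eps,v}}$.

\subsection{Global analysis}

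\begin{lemma}\label{lem:gap}
There is $c>0$ such that every real invariant $\phi\perp\cW$ satisfies
\[
\|\cD\phi\|^2\ge c\,\eps\,\|\partial\phi\|^2,\qquad\|\partial\phi\|^2\ge c\,\eps\,\|\phi\|^2,
\]
in the $L^2$ norms defined by $\omega_{\eps,v}$ and its probability measure.
\end{lemma}

\begin{proof}
The squared $\omega_{\eps,v}$-length of a covector is at least $c\eps$ times its squared length in a fixed metric. So the second inequality follows from the Poincar\'e inequality.

If the first fails, there are $\eps_j\to0$, $v_j\to0$ and $\phi_j\perp\cW$ with $\|\partial\phi_j\|=1$ and $\|\cD\phi_j\|^2=o(\eps_j)$. Using the horizontal distribution, write
\[
\nabla^{1,0}\phi_j=Y_j'+\eps_j^{1/2}Y_j'',
\]
where $Y_j'$ is a section of the vertical bundle $\cV$ and $Y_j''$ is a section of $\pi^*T^{1,0}M$. In this rescaled splitting the metric is $\omega_{FS}\oplus\omega_M+O(\eps_j)$. Hence, in fixed $L^2$ norms, $\|Y_j'\|^2+\|Y_j''\|^2\to1$. Also $Y'_j$ is the vertical gradient of $\phi_j$, and $Y_j''$ is the horizontal $\omega_M$-gradient of $\eps_j^{1/2}\phi_j$, both up to $o(1)$.

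Since $\cV$ is a holomorphic subbundle, in the same splitting
\[
\cD\phi_j=\big(\db_jY_j'+\eps_j^{1/2}\beta_jY_j'',\ \db_jY_j''\big)
\]
with $\beta_j$ bounded. The comparison of covectors shows that $\db_jY_j'$ and $\db_jY_j''$ tend to zero in fixed $L^2$ norms. The operators $\db_j$ converge smoothly to those of $\PP(E^0)$. By the elliptic estimate and Rellich's lemma, a subsequence of $(Y_j',Y_j'')$ converges in $L^2$ to a non-zero holomorphic pair $(Y',Y'')$ on $\PP(E^0)$.

Write $\phi_j=\phi_j^M+\phi_j^0$, where $\phi_j^M$ is the fibrewise average. By the Poincar\'e inequality on the fibres, $\phi^0_j$ converges in $L^2$ to a real function $\phi^0$ with vertical gradient $Y'$. A holomorphic vertical field comes from a trace-free holomorphic endomorphism $b$ of $E^0$, so $\phi^0=N_b$. As $\phi^0$ is real and invariant, $b\in\fp$. But $\phi^0\perp N_b$, so $Y'=0$.

The section $Y''$ is pulled back from $M$. Horizontal derivatives commute with fibrewise averaging, because the connections are unitary. So the mean zero functions $\eps_j^{1/2}\phi_j^M$ converge in $L^2_1(M)$ to a real invariant function $f$ with holomorphic gradient $Y''$. Then $f\in\fh$ and $f\perp\fh$. So $Y''=0$, a contradiction.
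\end{proof}

\subsection{Applying the implicit function theorem}

In charts where the base coordinates are multiplied by $\eps^{-1/2}$, the metrics $\omega_{\eps,v}$ are uniformly equivalent to the Euclidean one. All derivatives of the metrics and of the complex structures are bounded there. We use the H\"older norms of these charts.

\begin{proposition}\label{prop:exact}
Fix $d\ge n+7$. For small $\eps$ there is a smooth invariant function $\phi_v\perp\cW$ with $\|\phi_v\|_{C^{4,\alpha}}=O(\eps^3)$, such that $\tilde\omega_v=\omega_{\eps,v}+\ddb\phi_v$ satisfies
\[
\tilde w_v:=\cF(\tilde\omega_v)\in\cW,\qquad\tilde w_v=-2rN_{\Phi(v)}+O(\eps).
\]
For $v=g\cdot\gamma$, the function $\phi_v\in C^{4,\alpha}$ depends smoothly on $g$.
\end{proposition}

\begin{proof}
Let $\Pi^\perp$ be the projection to $\cW^\perp$. Consider
\[
\mathcal N(\phi)=\eps\,\Pi^\perp\cF(\omega_{\eps,v}+\ddb\phi)
\]
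as a map from invariant functions in $C^{4,\alpha}\cap\cW^\perp$ to those in $C^{0,\alpha}\cap\cW^\perp$. We have $\mathcal N(0)=O(\eps^{d+1})$. The function $e$ is the Hamiltonian of a fixed, uniformly bounded vector field. So the second derivative of $\mathcal N$ is uniformly bounded on a ball of fixed radius.

By \eqref{eq:first}, the linearisation $\mathcal L$ of $\mathcal N$ at $0$ is minus the Hessian of $\cM$ restricted to $\cW^\perp$. In particular it is symmetric for $dV_0$. By \eqref{eq:second}, \eqref{eq:small} and Lemma~\ref{lem:gap},
\[
-\int\phi\,\mathcal L\phi\,dV_0\ge(c\eps-C\eps^{5/3})\|\partial\phi\|^2\ge c'\eps^2\|\phi\|^2 .
\]
Up to a finite rank term bounded by $C\|\phi\|_{L^2}$, the operator $\mathcal L$ is uniformly elliptic of order four. It is therefore invertible. The $L^2$ norm on a unit ball of a chart is at most $C\eps^{-n/2}\|\phi\|_{L^2(dV_0)}$. So the Schauder estimates give $\|\mathcal L^{-1}\|\le C\eps^{-p}$ with $p=2+n/2$.

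Since $d+1>2p$, the map $\phi\mapsto\phi-\mathcal L^{-1}\mathcal N(\phi)$ is a contraction of a ball of radius $C\eps^{d+1-p}$. Its fixed point is $\phi_v$, and the estimates follow from Proposition~\ref{prop:formal}. Elliptic regularity gives smoothness of $\phi_v$, and the implicit function theorem gives smooth dependence on $g$.
\end{proof}

\subsection{The finite-dimensional problem}

Fix a small $\eps$. By Lemma~\ref{lem:JH} and (S), we may assume that $\fF_k(F)>0$ for all the subbundles in (S) at once. Replacing $\gamma$ by another point of its orbit, we may also assume $|\gamma|\le\eps^{1/3}$. Put
\[
\mathcal B=\{g\in K\exp(\fp_0):\ |g\cdot\gamma|\le\eps^{1/3}\}.
\]
Here $K\exp(\fp_0)$ is the subgroup of $G$ whose determinants on the $E_i$ have modulus one.

For $g$ near $\mathcal B$ put $v=g\cdot\gamma$, and evaluate $(a,\psi,u)$ at $(\eps,v)$. The bundle map $B_g=e^{a/2}g$ induces a biholomorphism from $X$ to the complex manifold on which $\tilde\omega_v$ is K\"ahler. We have $B_g^*\tilde\omega_v=\omega_h+k\omega_M+\ddb\Psi_g$, where
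\[
\Psi_g([z])=\log\frac{|B_gz|^2}{|z|^2}+\frac{\psi}{\eps}+(\eps u+\phi_v)([B_gz]).
\]
Define $\mathcal R(g)=\cM(B_g^*\tilde\omega_v)$.

\begin{lemma}\label{lem:min}
If $\mathcal R|_{\mathcal B}$ attains its minimum at $g$, then $B_g^*\tilde\omega_v$ is extremal.
\end{lemma}

\begin{proof}
Write $\tilde w_v=-N_\nu+w'$ with $\nu\in\fp_0$ and $w'\in\fh+N_\fz$. This decomposition is orthogonal. By the definition of $e$, we have $\tilde w_v\perp\mathcal H(\tilde\omega_v)$, and this space is $O(\eps)$-close to $\fh+N_\fz$. Hence $|w'|\le C\eps|\nu|$. It suffices to show that $\nu=0$.

Vary $g$ along $e^{t\xi/2}g$, with $\xi\in\fp_0$. Then $\dot v=\frac12[\xi,v]=O(\eps^{1/3}|\xi|)$. Since $a$, $u$ and $\psi/\eps$ are smooth in $(\eps,v)$, while $a$ and $\phi_v$ are small,
\[
\dot\Psi\circ B_g^{-1}=N_\xi+\dot\phi+O(\eps^{1/3}|\xi|).
\]
All the $\phi_v$ are orthogonal to the fixed space $\cW$, so $\dot\phi\perp\tilde w_v$. By \eqref{eq:first},
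\begin{equation}\label{eq:dR}
\dot{\mathcal R}=-\eps\int\tilde w_v\,(\dot\Psi\circ B_g^{-1})\,dV_0=c_0\,\eps\big(\langle\nu,\xi\rangle+O(\eps^{1/3}|\nu||\xi|)\big)
\end{equation}
with $c_0>0$ fixed. If $|v|<\eps^{1/3}$, take $\xi=\nu$ to conclude that $\nu=0$.

Suppose that $|v|=\eps^{1/3}$. Then $|\Phi(v)|\ge c\eps^{2/3}$ and $\nu=2r\Phi(v)+O(\eps)$. Take $\xi=-\Phi(v)$. The derivative of $|v|^2$ is $-|\Phi(v)|^2<0$, so the path enters $\mathcal B$. By \eqref{eq:dR}, $\dot{\mathcal R}<0$, which contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:proper}
$\mathcal R(g)\to+\infty$ as $g\to\infty$ in $\mathcal B$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $k$. Put $\mathcal R_0(g)=\cM(\omega_{g^*h}+k\omega_M)$, which is left $K$-invariant. Then $\mathcal R-\mathcal R_0$ is bounded on $\mathcal B$. Indeed, after transport by $g$, the two metrics live on $\PP(E,\db_0+v)$ with $v$ in a compact set. They are uniformly positive, and their relative potential is bounded in $C^4$.

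For $v$ in the compact set $Z'=\{v\in Z:|v|\le\eps^{1/3}\}$ and $\xi\in\fp$, put
\[
f(v,\xi)=-\int N_\xi\,(S-e)(\omega)\,dV_\omega,\qquad\omega=\omega_{A_v}+k\omega_M .
\]
This function is continuous, and $\frac d{dt}\mathcal R_0(e^{t\xi/2})=f(e^{t\xi/2}\cdot\gamma,\xi)$. If $[\xi,v]=0$, then $i\xi$ and $\TT$ generate a torus acting holomorphically for both $\db_0+v$ and $\db_0$. So $f(v,\xi)=f(0,\xi)$ by \eqref{eq:char}. By compactness, for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:cont}
|f(v,\xi)-f(0,\xi)|\le\delta+C_\delta\,|[\xi,v]|\qquad(v\in Z',\ |\xi|=1).
\end{equation}

Suppose that $\mathcal R_0$ is bounded above on a sequence $e^{t_j\xi_j/2}\in\mathcal B$, with $\xi_j\in\fp_0$, $|\xi_j|=1$ and $t_j\to\infty$. We may assume $\xi_j\to\xi$. Decomposing $\gamma$ orthogonally into eigenvectors of $\operatorname{ad}\xi_j$, we get
\[
v_j(t):=e^{t\xi_j/2}\cdot\gamma=\sum_\lambda e^{t\lambda/2}\gamma_\lambda .
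\]
So $|v_j(t)|^2$ is convex, and $v_j(t)\in Z'$ for $0\le t\le t_j$. Moreover
\[
\int_0^{t_j}|[\xi_j,v_j(t)]|\,dt\le\sum_\lambda2\,|e^{t_j\lambda/2}-1|\,|\gamma_\lambda|\le2\dim U .
\]
Integrating \eqref{eq:cont} shows that $\mathcal R_0(e^{t_j\xi_j/2})/t_j\to f(0,\xi)$. Hence $f(0,\xi)\le0$.

On the other hand, $e^{t\xi/2}\cdot\gamma$ is bounded for $t\ge0$, so $\gamma$ has no component of positive weight. Let $\lambda_1<\dots<\lambda_l$ be the eigenvalues of $\xi$, and let $F_b$ be the sum of the first $b$ eigenbundles. Then $F_b$ is an invariant holomorphic subbundle of $E$. Each non-zero $F_b\cap E_i$ is a sum of stable summands of $E^0$ as a smooth bundle, so it has slope $\mu(E_i)$. From $\xi=\lambda_l\Id-\sum_{b<l}(\lambda_{b+1}-\lambda_b)\pi_{F_b}$ and \eqref{eq:char} we obtain
\[
f(0,\xi)=\sum_{b<l}(\lambda_{b+1}-\lambda_b)\sum_i\fF_k(F_b\cap E_i).
\]
Since $\xi\notin\fz$, some $F_b\cap E_i$ is neither $0$ nor $E_i$. So $f(0,\xi)>0$, a contradiction.
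\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The set $\mathcal B$ is closed and non-empty. By Lemma~\ref{lem:proper} the minimum of $\mathcal R$ is attained, and by Lemma~\ref{lem:min} it gives an extremal metric. Its scalar curvature is
\[
r(r-1)+\eps\big(S(\omega_M)-2rN_{K_0^\circ}\big)+o(\eps).
\]
This is not constant if the slopes $\mu(E_i)$ are not all equal.
\end{proof}

\section{Obstructions}

\subsection{Destabilising subsheaves}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose that $E_i$ is not semistable. Let $F$ be its maximal destabilising subsheaf, which is saturated and invariant. Put $r_i=\rk E_i$ and $r_F=\rk F$. Then $D=r_i\deg F-r_F\deg E_i>0$. The subsheaf $F$ is a subbundle outside an analytic set $\Sigma$ of codimension at least two. We show that $\cM$ is unbounded below on $\kappa_k$ for all large $k$, which suffices by Theorem~\ref{thm:coercive}.

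{\bf Step 1: a degeneration.} Let $\tau$ be the coordinate on $\PP^1$, and let $F^\perp\subset E_i^*$ be the annihilator of $F$. On $M\times\PP^1$, modify the pull-back of $E^*$ along $\tau=0$ by replacing the summand $E_i^*$ with
\[
\tau^{r_i-r_F}E_i^*+\tau^{-r_F}F^\perp .
\]
Call the resulting sheaf $\mathcal E$. It is $\TT\times\mathbb C^*$-equivariant, and locally free outside $\Sigma\times\{0\}$. Away from $\Sigma\times\PP^1$, the new summand is an extension of $F^*\boxtimes\OO(r_F-r_i)$ by $F^\perp\boxtimes\OO(r_F)$. So every summand of $\mathcal E$ has degree zero on $\{x\}\times\PP^1$ for $x\notin\Sigma$.

By equivariant resolution \cite{BM}, there is a smooth modification $Y\to M\times\PP^1$, an isomorphism outside $\Sigma\times\{0\}$, on which the pull-back of $\mathcal E$ modulo torsion is a vector bundle $\mathcal E'$. Let $\cX\to Y$ be the bundle of rank one quotients of $\mathcal E'$, with projection $p:\cX\to\PP^1$. Over $\tau\ne0$ this is a product with fibre $X$.

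The line bundle $\OO(1)$ on $\cX$ is pulled back from $\operatorname{Proj}\operatorname{Sym}\mathcal E$, where it is relatively ample over $M\times\PP^1$. So it has a smooth $\TT\times S^1$-invariant metric, with curvature $\varpi$, such that for all large $k$ the form $\Xi=\varpi+k\omega_M$ restricts to a K\"ahler metric $\omega_\tau\in\kappa_k$ on every fibre with $\tau\neq0$.

{\bf Step 2: the slope of $\cM$.} Let $e$ be the $\Xi$-Hamiltonian on $\cX$ which restricts to $e(\omega_\tau)$. Choose a $\TT\times S^1$-invariant metric on $K_{\cX/\PP^1}^{-1}$, with curvature $\rho$. It gives volume forms $\vartheta_\tau$ on the fibres over $\tau\ne0$. The Chen--Tian formula, in the form used in \cite{BB,La}, reads
\[
\kappa_k^m\,\cM(\omega_\tau)=\int_X\log\frac{\omega_\tau^m}{\vartheta_\tau}\,\omega_\tau^m+B(\tau),\qquad
\ddb B=p_*\Big(\frac{e\,\Xi^{m+1}}{m+1}-\rho\wedge\Xi^m\Big).
\]
The ratio $\omega_\tau^m/\vartheta_\tau$ is the quotient of $\Xi^m\wedge p^*\omega_{\PP^1}$ by a smooth volume form on $\cX$. It is therefore bounded above. The function $B$ is $S^1$-invariant and smooth at $\tau=\infty$. With $t=-\log|\tau|^2$, it follows that
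\[
\limsup_{t\to\infty}\frac{\kappa_k^m\,\cM(\omega_\tau)}{t}\le\frac{I_k}{2\pi},\qquad I_k=\int_\cX\Big(\frac{e\,\Xi^{m+1}}{m+1}-\rho\wedge\Xi^m\Big).
\]

{\bf Step 3: the sign of $I_k$.} By Lemma~\ref{lem:exp},
\[
e=r(r-1)+\eps\Big(f+\sum a_ju_j\Big)+O(\eps^2).
\]
Here $f$ is a bounded function on $M$, the $a_j$ are bounded constants, and $u_j$ is the $\varpi$-Hamiltonian of the scaling of the $j$th summand. On the projective bundle over $\{x\}\times\PP^1$, $x\notin\Sigma$, the characteristic numbers $\int\varpi^r$ and $\int u_j\varpi^r$ are linear combinations of the degrees of the summands. So they vanish, and $e-r(r-1)$ contributes only $O(k^{n-2})$ to $I_k$.

Put $\zeta=c_1(\OO(1))-c_1(\mathcal E')/r$ and $\alpha=k\Omega+c_1(\mathcal E')/r$. Then $[\Xi]=2\pi(\zeta+\alpha)$ and $[\rho]=2\pi(r\zeta+c_1(Y/\PP^1))$. The classes $\zeta^{r-1},\zeta^r,\zeta^{r+1}$ push forward to $1$, $0$ and $\sigma=\ch_2(\mathcal E')-c_1(\mathcal E')^2/2r$.

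As $H^{2n-2}(\Sigma)=0$, the product with $\Omega^{n-1}$ kills every class on $Y$ supported over $\Sigma\times\PP^1$. Away from that set, $c_1(\mathcal E')$ and $c_1(Y/\PP^1)$ are pulled back from $M$. So $\alpha^{n+1}$ and $c_1(Y/\PP^1)\alpha^n$ are $O(k^{n-2})$. The extension in Step 1 gives
\[
\sigma\cdot\Omega^{n-1}=r_F\deg F^\perp+(r_i-r_F)\deg F=D .
\]
Therefore
\[
\frac{I_k}{(2\pi)^{m+1}m!}=\frac{r(r-1)-r(r+1)}{(r+1)!\,(n-1)!}\,D\,k^{n-1}+O(k^{n-2}),
\]
which is negative for large $k$.
\end{proof}

\subsection{Subbundles of equal slope}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By Theorem~\ref{thm:nec} we may assume that all $E_i$ are semistable. Since $\fF_k$ is rational in $k$, there is then an invariant subbundle $0\ne F\subsetneq E_i$ with $\fF_k(F)\le0$ for all large $k$. Let $\pi_F$ be the orthogonal projection onto $F$, and put
\[
h_t=h(e^{-t\pi_F}\cdot,\cdot),\qquad\omega_t=\omega_{h_t}+k\omega_M .
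\]
After the gauge transformation $e^{-t\pi_F/2}$, these data converge exponentially in $C^\infty$ to those of $F\oplus E/F$. So for large $k$ the $\omega_t$, $t\ge0$, are K\"ahler metrics of uniformly bounded geometry. Also $\frac d{dt}\cM(\omega_t)=\fF_k(F)+O(e^{-t/2})$, so $\cM(\omega_t)$ is bounded above.

Suppose that $\kappa_k$ contains an extremal metric. By Theorem~\ref{thm:coercive}, there are $\sigma_t\in\TT^{\mathbb C}$ with $J(\sigma_t^*\omega_t)$ bounded. Write $\sigma_t^*\omega_M=\omega_M+\ddb u_t$. Then $\sigma_t^*\omega_t=\omega_0+\ddb\phi_t$, with
\[
\phi_t([z])=\log\big(|\sigma_tz|^2_{h_t}/|z|_h^2\big)+ku_t .
\]
The Green functions of $\omega_0$ and $\sigma_t^*\omega_t$ are uniformly bounded below. Hence
\[
\operatorname{osc}\phi_t\le C+\int\phi_t\,\big(dV_{\omega_0}-dV_{\sigma_t^*\omega_t}\big)\le C+(m+1)J(\sigma_t^*\omega_t)\le C'.
\]

Taking determinants, the function $ku_t+\frac1r\log(\sigma_t^*\det h/\det h)$ on $M$ has bounded oscillation. It is a potential for $\sigma_t^*\alpha-\alpha$, where $\alpha=k\omega_M-\frac ir\tr F_h$ is an invariant K\"ahler form for large $k$. For an element $\exp(J\eta)\in T_M^{\mathbb C}$, such a potential has oscillation at least $c|\eta|$; to see this, evaluate it at the maximum and minimum of the Hamiltonian of $\eta$. So the images of the $\sigma_t$ in $T_M^{\mathbb C}$ are bounded.

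Thus $\sigma_t$ is the product of a bounded element of $\TT^{\mathbb C}$ and an automorphism which is scalar on each summand. Choose $0\ne z\in F$ and $z'\in E_i\setminus F$ in the same fibre. Then $|\sigma_tz|_{h_t}/|\sigma_tz'|_{h_t}\to0$. This contradicts the bound on $\operatorname{osc}\phi_t$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
If $E$ is a direct sum of stable bundles, so is each $E_i$, by the Krull--Schmidt theorem. An invariant subbundle which is a direct summand has an invariant complement, as one sees by averaging a projection. Since $E_i$ has no invariant splitting, its Harder--Narasimhan filtration is trivial. The same argument, applied to the invariant stable subbundle of Lemma~\ref{lem:JH}, shows that $E_i$ is stable. So (S) holds and Theorem~\ref{thm:main} applies. The converse is Theorem~\ref{thm:nec}.
\end{proof}

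\begin{proof}[Proof of Corollary~\ref{cor:ex}]
As the extension does not split, $A$ is the only proper non-zero subbundle of $E'$ of the same slope. So the summands are $E'$ and $\Lambda^j$, and (S) concerns $F=A$ alone. Here $\delta_1$ is a positive multiple of $\delta$, and $\delta^2\cdot\Omega^{n-2}<0$ by the Hodge index theorem. The leading coefficient in Proposition~\ref{prop:formula} is therefore an affine function of $j$ with positive slope.
\end{proof}

\section{A bundle with singular graded sheaf}

This section proves Theorem~\ref{thm:counter}. Fix a line bundle of degree one on $C$, and let $\OO(a,b)$ be the exterior product of its $a$th and $b$th powers. Thus $L=\OO(1,1)$ and $c_1(M)=-2c_1(L)$. The class $2\pi c_1(L)$ contains a K\"ahler--Einstein metric, and $\Aut(M)$ is finite.

\subsection{The bundle}

Choose a point of $M$, with maximal ideal $\mathfrak m$ and local coordinates $x,y$. Let $I=(x^6,y^6)$, an ideal of colength $36$. Put
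\[
A=\OO(-13,0),\qquad B=\OO(-10,-3).
\]
These have the same degree, and $H^2(A\otimes B^{-1})=H^2(\OO(-3,3))=0$. So Serre's construction gives a vector bundle $W$ with
\[
0\to A\to W\to B\otimes I\to0 .
\]
In suitable local frames near the point, $A$ is generated by $(x^6,y^6)$. In particular $A\subset\mathfrak m^6W$. Let $E=W^*$, so that $\pi_*\OO(j)=S^jW$.

A saturated rank one subsheaf $N\ne A$ of $W$ is a line bundle with a non-zero map to $B\otimes I$. So $\deg N<\deg B$, and $W$ is semistable. Every endomorphism of $W$ preserves $A$. After subtracting a scalar, it factors through a map $B\otimes I\to W$, which extends to $B$. This map vanishes, since $\Hom(B,B\otimes I)=\Hom(B,A)=0$. So $W$ is simple, and $X$ has no holomorphic vector fields.

We use the following conventions. Suppose that $h^0(X,j(\OO(1)+kL))=a_0j^3+a_1j^2+\cdots$. Suppose also that a test configuration is given by a decreasing filtration with total weight $\sum\lambda\dim\operatorname{gr}^\lambda=b_0j^4+b_1j^3+\cdots$. Up to a positive factor, its Donaldson--Futaki invariant is
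\[
\DF=c\,b_0-2b_1,\qquad c=2a_1/a_0=2+O(k^{-1}).
\]

\subsection{Test configurations from subsheaves}

By taking annihilators, saturated subsheaves of $E$ correspond to those of $W$. Let $N\subset W$ be saturated of rank one. The quotient is $N'\otimes I'$, where $N'$ is a line bundle and $I'$ is a locally complete intersection ideal of finite colength $\ell$. The associated test configuration is given by the filtration $N^p\cdot S^{j-p}W$ of $S^jW$. Its graded pieces are $N^p\otimes N'^{\,j-p}\otimes I'^{\,j-p}$, and $I'^{\,q}$ has colength $\ell q(q+1)/2$.

Put $\eta=c_1(N')-c_1(N)$, $\alpha=kL+c_1(W)/2$ and $z=p/j-1/2$. After twisting by $L^{jk}$, the $p$th piece has Euler characteristic $j^2P(z)+\frac j2P_1(z)+O(1)$, where
\[
P=\tfrac12(\alpha-z\eta)^2-\tfrac\ell2\big(\tfrac12-z\big)^2,\qquad P_1=c_1(M)\cdot(\alpha-z\eta)-\ell\big(\tfrac12-z\big).
\]
Shifting the weights from $p$ to $jz$ does not change $\DF$. By the Euler--Maclaurin formula, with integrals over $[-\frac12,\frac12]$,
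\[
b_0=\int zP,\qquad 2b_1=\tfrac12\big(P(\tfrac12)-P(-\tfrac12)\big)+\int zP_1 .
\]
This gives (compare \cite{RT,KR})
\begin{equation}\label{eq:DF}
12\DF(N)=(6-c)\big(\alpha\cdot\eta-\tfrac\ell2\big)+c_1(M)\cdot\eta-\ell .
\end{equation}

For $N=A$ we have $\ell=36$, $L\cdot\eta=0$ and $\alpha\cdot\eta=(B^2-A^2)/2=30$. So
\begin{equation}\label{eq:DFA}
\DF(A)=1+O(k^{-1}).
\end{equation}

For $N\ne A$ we have $L\cdot\eta\ge1$. By \eqref{eq:DF}, $\DF(N)>0$ for large $k$. To see that this is uniform in $N$, put $\Delta=4c_2(W)-c_1(W)^2$, so that $4\ell=\eta^2+\Delta$. Then $\eta^2\ge-\Delta$, and the Hodge index theorem gives $|\eta|\le C\,L\cdot\eta$ in a fixed norm. Hence $\alpha\cdot\eta=(k+O(1))\,L\cdot\eta$.

The central fibre contains a copy of $M$ on which the polarisation is $kL+N=\alpha-\eta/2$. If the test configuration is ample, so is this class. It follows that $\eta^2\le2\alpha\cdot\eta$: either $\eta^2\le0$, or $\eta$ lies in the positive cone and pairs positively with $\alpha-\eta/2$. So $\ell\le\frac12\alpha\cdot\eta+\frac\Delta4$, and \eqref{eq:DF} gives
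\[
12\DF(N)\ge\big(\tfrac52k-C\big)\,L\cdot\eta
\]
with $C$ independent of $N$ and $k$. This proves part 1 of Theorem~\ref{thm:counter}.

\subsection{A destabilising test configuration}

For $\lambda\in\mathbb Z$ put $p(\lambda)=\max(0,\lceil\lambda/6\rceil)$. Define two filtrations of $S^jW$ by
\[
F^\lambda_j=A^{p(\lambda)}\cdot S^{j-p(\lambda)}W,\qquad G_j^\lambda=\mathfrak m^{\max(0,\,\lambda+6j-6p(\lambda))}\,F_j^\lambda ,
\]
both being zero for $\lambda>6j$. The first is the filtration defined by $A$, with weights multiplied by $6$. Its invariant is $6\DF(A)$.

Since $A\subset\mathfrak m^6W$, the sheaf $G_j^\lambda$ is the sum of the sheaves $\mathfrak m^aA^pS^{j-p}W$ over all integers $a,p$ with
\[
a\ge0,\qquad0\le p\le j,\qquad6p\ge\lambda,\qquad a+6p\ge\lambda+6j .
\]
These quadruples $(a,p,j,\lambda)$ form a finitely generated monoid, by Gordan's lemma, and the corresponding sheaves multiply accordingly. So $\bigoplus\tau^{-\lambda}G_j^\lambda$ is a finitely generated $\OO_M[\tau]$-algebra without $\tau$-torsion. Its relative $\operatorname{Proj}$ is a test configuration for $X$, on which $\OO(1)+kL$ is ample for all large $k$.

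For large divisible $j$, the weights are computed by Euler characteristics. So the total weight of $G$ is that of $F$ minus $\sum_\lambda\operatorname{length}(F_j^\lambda/G_j^\lambda)$. The terms with $\lambda\le0$ contribute
\[
(j+1)\sum_{i=1}^{6j}\frac{i(i+1)}2=36j^4+54j^3+O(j^2).
\]
The terms with $\lambda=6p-i$, where $1\le p\le j$ and $0\le i\le5$, contribute
\[
\sum_{p=1}^j(j-p+1)\sum_{i=0}^5\frac{(6j-i)(6j-i+1)}2=54j^4+18j^3+O(j^2).
\]
The total is $90j^4+72j^3+O(j^2)$. By \eqref{eq:DFA},
\[
\DF(G)=6\DF(A)-90c+144=-30+O(k^{-1}).
\]
So $(X,\OO(1)+kL)$ is K-unstable for all large rational $k$, which is part 2.

A cscK class is K-semistable \cite{D}, so these classes contain no cscK metric. As $X$ has no holomorphic vector fields, extremal metrics on $X$ are cscK, and the set of classes containing one is open \cite{LS}. Hence $\kappa_k$ contains no extremal metric for any large real $k$. This completes the proof of Theorem~\ref{thm:counter}.\qed

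\begin{thebibliography}{ACGT}
\small
\bibitem[ACGT]{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T\o nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. 227 (2011).
\bibitem[AJL]{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics}, Geom. Topol. 27 (2023); numbering as in arXiv:2104.09709.
\bibitem[AK]{AK} V. Apostolov and J. Keller, \emph{Relative K-polystability of projective bundles over a curve}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).
\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).
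\bibitem[Br]{Br} T. Br\"onnle, \emph{Extremal K\"ahler metrics on projectivised vector bundles}, Duke Math. J. 164 (2015); arXiv:1301.7045.
\bibitem[BS]{BS} N. Buchdahl and G. Schumacher, \emph{Polystable bundles and representations of their automorphisms}, Complex Manifolds 9 (2022).
\bibitem[C]{C} E. Calabi, \emph{Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985.
\bibitem[DS]{DS} R. Dervan and L. M. Sektnan, \emph{Optimal symplectic connections on holomorphic submersions}, Comm. Pure Appl. Math. 74 (2021).
\bibitem[D]{D} S. K. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005).
\bibitem[F]{F} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004).
\bibitem[FM]{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995).
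\bibitem[He]{He} W. He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[Ho]{Ho} Y.-J. Hong, \emph{Constant Hermitian scalar curvature equations on ruled manifolds}, J. Differential Geom. 53 (1999).
\bibitem[KR]{KR} J. Keller and J. Ross, \emph{A note on Chow stability of the projectivisation of Gieseker stable bundles}, arXiv:1110.4489.
\bibitem[K]{K} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[La]{La} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. London Math. Soc. 119 (2019).
\bibitem[LS]{LS} C. LeBrun and S. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994).
\bibitem[LuS]{LuS} Z. Lu and R. Seyyedali, \emph{Extremal metrics on ruled manifolds}, Adv. Math. 258 (2014).
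\bibitem[O]{O} Y. Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. 177 (2013).
\bibitem[OS]{OS} A. Ortu and L. M. Sektnan, \emph{Constant scalar curvature K\"ahler metrics and semistable vector bundles}, arXiv:2406.08284.
\bibitem[RT]{RT} J. Ross and R. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006).
\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Amer. Math. Soc., 2014.
\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).
\end{thebibliography}
\end{document}
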